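# Twining characters for Schubert classes and involution words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shifted tableaux, involution words and isotropic Schubert classes are usually studied by analogy with type A. We show that in $K$-theory this analogy is an identity of traces. Every equivariant $K$-theoretic Schubert structure constant of type $B$, $C$, $F_4$ or $G_2$ is the twining character of a virtual representation whose ordinary character is a simply laced structure constant. In particular, type A determines the parity of all structure constants in types $B$ and $C$. We prove a parallel result for matrix Schubert varieties and involution Grothendieck polynomials. We also show that these traces are not fixed-point counts in general, so the results do not yield a positive rule.

## 1. Introduction

Many theorems about reduced words and Schur functions have orthogonal and symplectic counterparts. For example, Morse and Schilling [MS] constructed normal $\mathfrak{gl}_n$-crystals on factorizations of reduced words. Marberg [M] proved that Hiroshima's crystals on factorizations of involution words are normal $\mathfrak q_n$-crystals. As often happens, the shifted theorem required an argument of its own.

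The main missing counterpart concerns products of Schubert classes. In type A there has been rapid recent progress:

- Lam [L] gave a counting rule for the structure constants.
- Hodges and Yin [HY] placed them in $\#\mathrm P$ under a hardness hypothesis.
- The preprint [W] gives a rule with a deterministic polynomial-time verifier.

Spink and Tewari [ST] extracted a nonnegative formula with rational weights from Kostant's work, which applies in every type. We know of no published counting rule for the complete flag varieties of types $B$ and $C$.

**We do not obtain such a rule.** We prove something weaker: an exact relation between these types and type A, together with an example showing why the relation does not transfer positivity.

Let $G$ be a simply laced simple group with a diagram automorphism $\sigma$ of prime order $p$. The fixed subgroup $W^\sigma$ of its Weyl group is the Weyl group of a *folded* group $\check G$:

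| $G$ | $A_{2n-1}$ | $A_{2n}$ | $D_{n+1}$ | $E_6$ | $D_4$ |
|---|---|---|---|---|---|
| $p$ | 2 | 2 | 2 | 2 | 3 |
| $\check G$ | $B_n$ | $C_n$ | $C_n$ | $F_4$ | $G_2$ |

Write $c_{uv}^w$ and $\check c_{uv}^w$ for the Schubert structure constants in the equivariant $K$-theory of the flag varieties of $G$ and $\check G$.

**Theorem** (Theorem 3.3). *For $u,v,w\in W^\sigma$ there is a virtual representation of $T\rtimes\langle\sigma\rangle$ with character $c_{uv}^w$ on $T$ and twining character $\check c_{uv}^w$.*

**Corollary** (Corollary 3.4). *The non-equivariant structure constants satisfy $\check c_{uv}^w\equiv c_{uv}^w \pmod p$.*

Here $K$-theory is needed even to describe the ordinary cohomology of the folded flag variety, because the length functions of $W$ and $W^\sigma$ differ. The same method applies to the involutions studied in [M].

**Theorem** (Theorem 4.1). *If $\pi\in S_n$ is an involution, then the twining $K$-polynomial of its matrix Schubert variety under transposition is the involution Grothendieck polynomial of $\pi$. Its lowest-degree term is the involution Schubert polynomial of $\pi$.*

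The underlying idea is due to Jantzen [J], who showed that twining characters of irreducible $G$-modules are characters of $\check G$. Kaneda and Naito [KN] treated Demazure modules, and Hong and Shen [HS] treated tensor invariants. Our proof adapts the Demazure operator approach to Schubert classes. For maximal orthogonal Grassmannians, the doubling of shifted increasing tableaux in [BS, CTY] gives a combinatorial link with type A. Our statements cover all Schubert classes of all the folded types.

Section 2 contains preliminaries. Sections 3 and 4 prove the two theorems. Section 5 gives applications, a counterexample and open problems.

## 2. Preliminaries

### 2.1. Folded root systems

Let $G$ be a simply connected, simply laced, simple complex group. Fix a pinning $(B,T,\{e_i\}_{i\in I})$, with simple roots $\alpha_i$, weight lattice $P$ and Weyl group $W$. Let $\sigma$ be a pinned automorphism of prime order $p$, and set $\tilde T=T\rtimes\langle\sigma\rangle$.

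A $\sigma$-orbit $J\subset I$ either consists of mutually non-adjacent nodes or is the middle pair of nodes in type $A_{2n}$. Define
$$\check\alpha_J=\sum_{j\in J}\alpha_j\quad\text{in the first case},\qquad \check\alpha_J=2\sum_{j\in J}\alpha_j\quad\text{in the second}.$$
Let $s_J$ be the longest element of the parabolic subgroup $W_J$. For $\mu\in P^\sigma$ and $j\in J$, we have
$$s_J\mu=\mu-\langle\mu,\alpha_j^\vee\rangle\check\alpha_J.$$

We use the following standard facts [J, S].

- The $\check\alpha_J$ are the simple roots of a simply connected group $\check G$ with weight lattice $P^\sigma$.
- The Weyl group of $\check G$ is $W^\sigma$, with simple reflections $s_J$.
- For $w\in W^\sigma$, the $\sigma$-fixed elements of $wW_J$ are $w$ and $ws_J$. These are the shortest and longest elements of the coset, in the order given by their lengths in $W^\sigma$.
- Each $w\in W^\sigma$ has a $\sigma$-fixed representative in $G$.

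### 2.2. Twining characters

The *twining character* of a finite-dimensional $\tilde T$-module $M$ is
$$\operatorname{tw}(M)=\sum_{\mu\in P^\sigma}\operatorname{tr}(\sigma\mid M_\mu)\,e^\mu .$$
Its value at $t\in (T^\sigma)^\circ$ is the trace of $t\sigma$ on $M$, and these values determine it. Hence $\operatorname{tw}$ is a ring homomorphism on the representation ring $R(\tilde T)$. It vanishes on modules induced from $T$.

Let $X=G/B$. Its $T$-fixed points are indexed by $W$, and its $\tilde T$-fixed points by $W^\sigma$. For $\mathcal F\in K^{\tilde T}(X)$, define a function on $W^\sigma$ by
$$\Psi(\mathcal F)(w)=\operatorname{tw}(\mathcal F|_w),$$
where $\mathcal F|_w$ is the derived fiber. The map $\Psi$ is a ring homomorphism.

### 2.3. Schubert classes

Let $X^u=\overline{B^-uB/B}$ and $\mathcal O^u=[\mathcal O_{X^u}]$. These classes form an $R(T)$-basis of $K^T(X)$, and the structure constants are defined by
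$$\mathcal O^u\mathcal O^v=\sum_w c_{uv}^w\,\mathcal O^w .$$
If $u\in W^\sigma$, then $X^u$ is $\tilde T$-stable, so $\mathcal O^u$ also defines a class in $K^{\tilde T}(X)$.

Let $q_J:X\to G/P_J$ be the projection and set $D_J=q_J^*q_{J*}$. Schubert varieties satisfy $Rq_{J*}\mathcal O_{X^u}=\mathcal O_{q_J(X^u)}$ through the natural map [BK, §3.3]. Therefore
$$D_J\mathcal O^u=\mathcal O^{u'},\qquad u'=\text{the shortest element of }uW_J. \tag{2.1}$$
Since the map is natural, (2.1) holds in $K^{\tilde T}(X)$ whenever $u\in W^\sigma$.

Let $\check\psi^u:W^\sigma\to\mathbb Z[P^\sigma]$ be the localization of the Schubert class of $u$ on the flag variety of $\check G$. Define an operator on functions on $W^\sigma$ by
$$(\check D_Jf)(w)=\frac{f(w)}{1-e^{w\check\alpha_J}}+\frac{f(ws_J)}{1-e^{-w\check\alpha_J}}. \tag{2.2}$$
By [KK], the functions $\check\psi^u$ have these properties:

1. $\check\psi^u(w)=0$ unless $u\le w$, and $\check\psi^u(u)\ne0$. Also $\check\psi^{1}=1$.
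2. $\check D_J\check\psi^u=\check\psi^{us_J}$ whenever $us_J<u$.
3. $\check\psi^u\check\psi^v=\sum_w\check c_{uv}^w\,\check\psi^w$.

## 3. Twining on flag varieties

We first show that $\Psi$ carries push-pull operators for $G$ to those for $\check G$.

**Lemma 3.1.** *For every orbit $J$ and every $\mathcal F\in K^{\tilde T}(X)$, we have $\Psi(D_J\mathcal F)=\check D_J\Psi(\mathcal F)$.*

*Proof.* Fix $w\in W^\sigma$ and let $Y=wP_J/B$. Since $q_J$ is smooth and proper, base change gives $(D_J\mathcal F)|_w=\chi(Y,\mathcal F|_Y)$.

Choose $t\in(T^\sigma)^\circ$ with $\alpha(t)^p\ne1$ for every root $\alpha$. Such elements are dense, because the regular cocharacter $2\rho^\vee$ is $\sigma$-fixed. Since $(t\sigma)^p=t^p$, every fixed point of $t\sigma$ on $Y$ is $T$-fixed and nondegenerate. The fixed points are therefore exactly $w$ and $ws_J$. The holomorphic Lefschetz formula [AB] gives
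$$\operatorname{tr}\bigl(t\sigma\mid\chi(Y,\mathcal F|_Y)\bigr)=\sum_{y\in\{w,ws_J\}}\frac{\operatorname{tr}(t\sigma\mid\mathcal F|_y)}{\det(1-t\sigma\mid T_y^*Y)}.$$

It remains to show that the denominator at $y$ is the value of $1-e^{y\check\alpha_J}$ at $t$. Translating by a $\sigma$-fixed representative of $y$ reduces this to the case $y=1$. The cotangent space is then the span of the positive root vectors of the Levi subgroup for $J$.

- Suppose the nodes of $J$ are mutually non-adjacent. Then $\sigma$ cyclically permutes the basis $\{e_j\}_{j\in J}$, so the determinant is $1-e^{\sum_{j\in J}\alpha_j}$.
- Suppose $J=\{j,k\}$ is an adjacent pair, and set $\theta=\alpha_j+\alpha_k$. Then $\sigma$ exchanges $e_j$ and $e_k$ and negates $[e_j,e_k]$. The determinant is $(1-e^\theta)(1+e^\theta)=1-e^{2\theta}$.

In both cases we obtain $1-e^{\check\alpha_J}$. Since $s_J\check\alpha_J=-\check\alpha_J$, the Lefschetz sum agrees with (2.2). ∎

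**Proposition 3.2.** *If $u\in W^\sigma$, then $\Psi(\mathcal O^u)=\check\psi^u$.*

*Proof.* The longest element $w_0$ of $W$ is also the longest element of $W^\sigma$. Both $\Psi(\mathcal O^{w_0})$ and $\check\psi^{w_0}$ vanish away from $w_0$, and $\check\psi^{w_0}(w_0)\ne0$. Hence $\Psi(\mathcal O^{w_0})=\kappa\,\check\psi^{w_0}$ for some $\kappa$ in the fraction field of $\mathbb C[P^\sigma]$.

Every $u\in W^\sigma$ is reached from $w_0$ by length-decreasing right multiplications by the $s_J$. The operators $\check D_J$ are linear over the fraction field. Thus (2.1), Lemma 3.1 and property 2 give $\Psi(\mathcal O^u)=\kappa\,\check\psi^u$ for all $u\in W^\sigma$. Taking $u=1$ shows that $\kappa=1$. ∎

**Theorem 3.3.** *For $u,v,w\in W^\sigma$ there is an element $\mathbf c_{uv}^w\in R(\tilde T)$ whose restriction to $T$ is $c_{uv}^w$ and whose twining character is $\check c_{uv}^w$.*

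*Proof.* Filter $X$ by the codimension of its opposite Schubert cells. Since $p$ is prime, $\sigma$ either preserves a cell or moves it in an orbit of $p$ cells. A preserved cell is a linear representation of $\tilde T$, so its $\tilde T$-equivariant $K$-group is $R(\tilde T)$. For a union of $p$ cells in a free orbit, the group is $R(T)$, by induction from one cell.

The localization sequences for this filtration therefore give an expansion
$$\mathcal O^u\mathcal O^v=\sum_{w\in W^\sigma}\mathbf c_{uv}^w\,\mathcal O^w+\sum_{z}\operatorname{Ind}_T^{\tilde T}\bigl(a_z\mathcal O^z\bigr) \tag{3.1}$$
in $K^{\tilde T}(X)$. Here $\mathbf c_{uv}^w\in R(\tilde T)$, $a_z\in R(T)$, and $z$ ranges over representatives of the free $\sigma$-orbits in $W$.

On restriction to $T$, the second sum in (3.1) involves only classes $\mathcal O^{z'}$ with $z'\notin W^\sigma$. Hence $\mathbf c_{uv}^w$ restricts to $c_{uv}^w$.

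The fiber of an induced class at a $\tilde T$-fixed point is induced from $T$, so $\Psi$ annihilates the second sum. By Proposition 3.2,
$$\check\psi^u\check\psi^v=\sum_{w\in W^\sigma}\operatorname{tw}(\mathbf c_{uv}^w)\,\check\psi^w .$$
The functions $\check\psi^w$ are linearly independent by property 1. Comparison with property 3 gives $\operatorname{tw}(\mathbf c_{uv}^w)=\check c_{uv}^w$. ∎

**Corollary 3.4.** *Let $u,v,w\in W^\sigma$. For each $\mu\in P^\sigma$, the coefficients of $e^\mu$ in $c_{uv}^w$ and $\check c_{uv}^w$ are congruent modulo $p$. The non-equivariant structure constants are also congruent modulo $p$.*

*Proof.* Let $\zeta$ be a primitive $p$th root of unity. For any virtual $\langle\sigma\rangle$-module, the dimension and the trace of $\sigma$ are congruent modulo $1-\zeta$. If the trace is an integer, they are therefore congruent modulo $p$.

Apply this to the $\mu$-weight space of $\mathbf c_{uv}^w$ for the first claim. Apply it to the restriction of $\mathbf c_{uv}^w$ to $\langle\sigma\rangle$ for the second. ∎

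## 4. Twining and involution words

Let $M$ be the space of $n\times n$ matrices. The group $\mathrm{GL}_n\times \mathrm{GL}_n$ acts on $M$ by $(g,h)\cdot A=gAh^{\mathsf T}$. In this section, $\sigma$ exchanges the two factors of the group and transposes matrices.

The *matrix Schubert variety* $\overline X_\pi$ of $\pi\in S_n$ consists of the matrices whose upper-left submatrices have ranks at most those of the permutation matrix of $\pi$. It is stable under pairs of lower triangular matrices. It is stable under $\sigma$ exactly when $\pi$ is an involution.

Give the coordinate $z_{ij}$ the weight $a_ib_j$. The equivariant class of $\mathcal O_{\overline X_\pi}$ is the double Grothendieck polynomial $\mathcal K_\pi(a,b)$ in multiplicative variables [KM]. When $\pi$ is an involution, this class has a twining character. We write it as $\hat{\mathcal K}_\pi(y)$, where $y_i=a_ib_i$.

Define
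$$\bar\partial_if=\frac{y_{i+1}f-y_i\,s_if}{y_{i+1}-y_i}.$$
Following [M], let $\pi\rtimes s_i$ be $s_i\pi s_i$ if $\pi$ and $s_i$ do not commute, and $\pi s_i$ otherwise.

**Theorem 4.1.** *The twining polynomials satisfy*
$$\hat{\mathcal K}_{w_0}=\prod_{\substack{i<j\\ i+j\le n}}(1-y_iy_j)\prod_{2i\le n}(1-y_i)$$
*and*
$$\bar\partial_i\hat{\mathcal K}_\pi=\begin{cases}\hat{\mathcal K}_{\pi\rtimes s_i}&\text{if }\pi(i)>\pi(i+1),\\ \hat{\mathcal K}_\pi&\text{otherwise.}\end{cases}$$
*After the substitution $y_i=1-x_i$, the lowest-degree term of $\hat{\mathcal K}_\pi$ is the involution Schubert polynomial $\hat{\mathfrak S}_\pi$. Finally,*
$$\mathcal K_\pi(a,a)\equiv\hat{\mathcal K}_\pi(a_1^2,\dots,a_n^2)\pmod 2 .$$

The first two formulas determine the family. They are the recursion for the involution Grothendieck polynomials of [MP], taken at $\beta=-1$. The stable limit of $\hat{\mathfrak S}_\pi$ is the symmetric function that gives the characters of Hiroshima's orthogonal crystals [M, §3.2].

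*Proof.* The variety $\overline X_{w_0}$ is the linear space defined by $z_{ij}=0$ for $i+j\le n$. In its Koszul complex, each pair $\{z_{ij},z_{ji}\}$ with $i<j$ contributes the factor $1-y_iy_j$ to the twining character. Each $z_{ii}$ contributes $1-y_i$. This proves the first formula.

For the recursion, let $B$ be the lower triangular group and let $P_i\supset B$ be the minimal parabolic for $s_i$. Consider the $\sigma$-equivariant map
$$f:(P_i\times P_i)\times^{B\times B}\overline X_\pi\longrightarrow M.$$
Its image is $\overline X_{\pi'}$, where $\pi'$ is the shortest element of $\langle s_i\rangle\pi\langle s_i\rangle$. Thus $\pi'=\pi\rtimes s_i$ if $i$ is a descent of $\pi$, and $\pi'=\pi$ otherwise.

The map $f$ factors into two steps, each using one copy of $P_i$. Each step is either a $\mathbb P^1$-bundle or a proper birational map between varieties with rational singularities. Here we use that matrix Schubert varieties have rational singularities, as follows from their local identification with Schubert varieties [F]. Hence the natural map $\mathcal O_{\overline X_{\pi'}}\to Rf_*\mathcal O$ is an isomorphism, and it is $\sigma$-equivariant.

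Since $M$ is a linear representation, the class of $\overline X_\pi$ is pulled back from a virtual module for $(B\times B)\rtimes\langle\sigma\rangle$. The class of $Rf_*\mathcal O$ is the Euler characteristic of the associated virtual bundle on $\mathbb P^1\times\mathbb P^1$. The Lefschetz computation of Lemma 3.1, for an orbit of two non-adjacent nodes, gives
$$\hat{\mathcal K}_{\pi'}=\frac{\hat{\mathcal K}_\pi}{1-y_i/y_{i+1}}+\frac{s_i\hat{\mathcal K}_\pi}{1-y_{i+1}/y_i}=\bar\partial_i\hat{\mathcal K}_\pi .$$

In the variables $x_i=1-y_i$, we have $\bar\partial_if=\partial_i\bigl((1-x_{i+1})f\bigr)$, where $\partial_i$ is the usual divided difference. The lowest-degree term of $\hat{\mathcal K}_{w_0}$ is
$$\prod_{\substack{i<j\\ i+j\le n}}(x_i+x_j)\prod_{2i\le n}x_i=\hat{\mathfrak S}_{w_0}.$$
Moreover $\partial_i\hat{\mathfrak S}_\pi=\hat{\mathfrak S}_{\pi\rtimes s_i}\ne0$ whenever $i$ is a descent of $\pi$ [HMP, WY]. The claim about lowest-degree terms follows by downward induction.

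Finally, $\sigma$ matches the coefficients of $a^\mu b^\nu$ and $a^\nu b^\mu$ in $\mathcal K_\pi$. When $\mu\ne\nu$, these terms cancel modulo 2 after setting $b=a$. When $\mu=\nu$, the coefficient is congruent modulo 2 to the trace of $\sigma$ on that weight space. ∎

## 5. Applications and limitations

### 5.1. Maximal isotropic Grassmannians

Let $\lambda$ be a strict partition with $\lambda_1\le n$. Write $\tilde\lambda$ for the self-conjugate partition with Frobenius symbol $(\lambda_1-1,\lambda_2-1,\dots\mid\lambda_1-1,\lambda_2-1,\dots)$. Its Grassmannian permutation in $S_{2n}$ is $\sigma$-fixed and indexes the Schubert class $\lambda$ of $\mathrm{OG}(n,2n+1)$.

Corollary 3.4, applied to $A_{2n-1}$ and $A_{2n}$, gives the following.

**Corollary 5.1.**

(a) *The $K$-theoretic structure constant of $\mathrm{OG}(n,2n+1)$ for $(\lambda,\mu,\nu)$ is congruent modulo 2 to that of $\mathrm{Gr}(n,2n)$ for $(\tilde\lambda,\tilde\mu,\tilde\nu)$.*

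(b) *Each $K$-theoretic structure constant of the Lagrangian Grassmannian $\mathrm{LG}(n,2n)$ is congruent modulo 2 to the corresponding constant of the two-step flag variety $\mathrm{Fl}(n,n+1;2n+1)$.*

**Example 5.2.** On $\mathrm{Gr}(2,4)$ we have $\mathcal O^{(1)}\mathcal O^{(1)}=\mathcal O^{(2)}+\mathcal O^{(1,1)}-\mathcal O^{(2,1)}$. The first two terms are exchanged by $\sigma$. The third is indexed by $\tilde\nu$ for $\nu=(2)$, and it folds to the identity $P_1^2=P_2$ of Schur $P$-functions. So this cohomological constant in type $B$ comes from a term visible only in $K$-theory in type A.

### 5.2. Traces are not fixed-point counts

One might hope to obtain a rule in type $B$ by counting the symmetric objects in a rule for type A. For complete flags this is impossible, whatever the type A rule is.

**Proposition 5.3.** *There are $u,v,w\in W^\sigma$ for $G=\mathrm{SL}_4$ whose non-equivariant constants are $c_{uv}^w=0$ and $\check c_{uv}^w=2$.*

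*Proof.* Take $u=v=s_1s_3$ and $w=s_2s_1s_3$. A non-equivariant constant vanishes when $\ell(w)<\ell(u)+\ell(v)$. Here $3<4$, so $c_{uv}^w=0$.

For $\check G=\mathrm{Spin}_5$, the elements $u$ and $w$ index the hyperplane class and the class of a line on the three-dimensional quadric. The square of the hyperplane class is twice the class of a line, so $\check c_{uv}^w=2$. ∎

In this example, $\mathbf c_{uv}^w$ restricts to the virtual $\langle\sigma\rangle$-module $\mathbf 1-\mathrm{sgn}$. The failure contrasts with the theorem of Belkale and Kumar [BeK] that general symplectic flags give proper intersections of Schubert varieties in an ordinary Grassmannian.

### 5.3. Open problems

**Problem 5.4.** For which $u,v,w\in W^\sigma$ is the restriction of $\pm\mathbf c_{uv}^w$ to $\langle\sigma\rangle$ an actual representation? For such triples, $|\check c_{uv}^w|\le|c_{uv}^w|$.

**Problem 5.5.** Can the type A rules of [L] or [W] be extended to virtual $\langle\sigma\rangle$-modules in a way that gives a positive rule for the traces? Proposition 5.3 shows that such an extension must use objects that cancel in type A.

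**Problem 5.6.** Is there a crystal-theoretic form of Theorem 4.1 that derives the normality theorem of [M] from type A?
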